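\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dh}{\widehat{\mathcal{D}}}
\newcommand{\Du}{\widehat{\mathcal{D}}^{\mathrm{ut}}}
\newcommand{\dq}{/^{\mathbb{L}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\isoto}{\overset{\sim}{\to}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\APerf}{APerf}
\DeclareMathOperator{\Tot}{Tot}
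\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Arc-descent beyond perfect complexes]{Arc-descent beyond perfect complexes over integral perfectoid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Ito's $p$-complete arc-hyperdescent theorem from perfect complexes to all derived complete complexes whose base changes to perfectoid rings are uniformly truncated. We show that the whole derived complete category descends along all covers of a given perfectoid ring if and only if the torsion modules over that ring have bounded flat dimension. We also show that pseudo-coherent complexes do not satisfy arc-descent.
\end{abstract}

\maketitle

\section{Introduction}

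Let $p$ be a prime and let $R$ be a perfectoid ring in the sense of \cite[Definition 3.5]{BMS}. Let $\varpi\in R$ be an element such that $\varpi^p$ divides $p$ and $R$ is $\varpi$-complete. Write $\cC$ for the category of $\varpi$-complete perfectoid $R$-algebras, and let $\cG$ be any one of the three functors
\[
A\mapsto A^\flat,\qquad A\mapsto W(A^\flat),\qquad A\mapsto A .
\]
This paper studies which complexes over $\cG(A)$ can be glued in the $\varpi$-complete arc-topology. Its starting point is the following result, which builds on the case of perfect $\F_p$-algebras due to Bhatt--Scholze \cite[Theorem 11.2]{BS} and Bhatt--Mathew \cite[Theorem 5.16]{BM}.

\begin{thm}[{Ito \cite[Theorem 1.2]{Ito}}]\label{thm:Ito}
The functor $A\mapsto\Perf(\cG(A))$ on $\cC$ satisfies $\varpi$-complete arc-hyperdescent.
\end{thm}

Here \emph{descent} (resp.\ \emph{hyperdescent}) means that the functor preserves finite products and turns \v{C}ech conerves of covers (resp.\ hypercovers) into limit diagrams.

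We remove the finiteness assumption from this theorem. Choose $t\in R^\flat$ such that $t^\sharp$ is a unit multiple of $\varpi$. Let $\Dh(\cG(A))$ be the $\infty$-category of derived $(p,[t])$-complete complexes over $\cG(A)$. For a map $A\to B$ in $\cC$, write $K_B$ for the completed base change of $K$ to $\cG(B)$. We call $K$ \emph{universally $b$-truncated} if
\[
\pi_i(K_B)=0\quad\text{for all } i>b \text{ and all } A\to B \text{ in } \cC,
\]
and \emph{universally truncated} if this holds for some $b$. These complexes span full subcategories $\Du_{\le b}(\cG(A))\subset\Du(\cG(A))$ of $\Dh(\cG(A))$.

\begin{thm}\label{thm:A}
The functors $A\mapsto\Du_{\le b}(\cG(A))$, for $b\in\Z$, and the functor $A\mapsto\Du(\cG(A))$ satisfy $\varpi$-complete arc-hyperdescent on $\cC$.
\end{thm}

The category $\Du(\cG(A))$ contains the perfect complexes, the completion of every complex of finite flat dimension, and $\cG(B)$ for every $A\to B$ in $\cC$. Theorem \ref{thm:A} implies Theorem \ref{thm:Ito}; see Corollary \ref{cor:Ito}. Its objects may have nonzero homotopy groups in all negative degrees. Some enlargement of the class of flat modules is unavoidable, since flat modules fail even $h$-descent \cite[Remark 4.3]{BS}.

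One would like to have descent for all of $\Dh$. This fails in general, and we determine exactly the rings over which it holds. For a ring $A$ and an element $f\in A$, put
\[
w_f(A):=\sup\{\,i \mid \Tor_i^A(M,N)\neq0 \text{ for some $A/fA$-modules } M,N\,\}.
\]
This is the supremum of the flat dimensions of the $f$-power torsion $A$-modules (Lemma \ref{lem:fd}). For a hypercover $A\to B^\bullet$ in $\cC$, consider the base change functor
\[
\Phi\colon\Dh(\cG(A))\to\lim_\Delta\Dh(\cG(B^\bullet)).
\]

\begin{thm}\label{thm:B}
For $A\in\cC$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $w_\varpi(A)<\infty$.
\item[(b)] $\Phi$ is an equivalence for the \v{C}ech conerve of every $\varpi$-complete arc-cover $A\to B$ in $\cC$.
\item[(c)] $\Phi$ is an equivalence for every $\varpi$-complete arc-hypercover $A\to B^\bullet$ with $w_\varpi(B^0)<\infty$.
\item[(d)] $\Phi$ is fully faithful for some such hypercover.
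\end{enumerate}
\end{thm}

In particular, for a perfect $\F_p$-algebra $A$, the unbounded derived category descends along all arc-covers $A\to B$ by perfect rings if and only if $A$ has finite weak global dimension. The rings satisfying (a) form a basis of the topology. They include $V\langle x_1^{1/p^\infty},\dots,x_r^{1/p^\infty}\rangle$ for every valuation ring $V\in\cC$. For nonzero $A$, the condition on $B^0$ in (c) can never be dropped (Example \ref{ex:hyper}).

Our last theorem shows that Theorem \ref{thm:A} is optimal in a precise sense. It also rules out the other natural extension of Theorem \ref{thm:Ito}, to the category $\APerf$ of almost perfect (that is, pseudo-coherent) complexes.

\begin{thm}\label{thm:C}
\begin{enumerate}
\item Among the full subfunctors of $A\mapsto\Dh(\cG(A))$ that contain the unit and are stable under completed tensor product with complexes of finite flat dimension, $A\mapsto\Du(\cG(A))$ is the largest one that satisfies $\varpi$-complete arc-descent.
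\item If $R\neq0$, there is a $\varpi$-complete arc-cover $A\to B$ in $\cC$, with \v{C}ech conerve $B^\bullet$, such that
\[
\APerf(\cG(A))\to\lim_\Delta\APerf(\cG(B^\bullet))
\]
is not fully faithful.
\end{enumerate}
\end{thm}

In characteristic $p$, the failure in (2) already occurs for a $v$-cover and a pseudo-coherent module of the form $A/(f_1,f_2,f_3)$. Almost perfect complexes do descend when $w_\varpi(A)<\infty$; see Corollary \ref{cor:Ito}.

\begin{rem}\label{rem:earlier}
The closest earlier result beyond perfect complexes is the $h$-descent theorem of Bhatt--Scholze \cite[Theorem 11.2]{BS}. It treats arbitrary quasi-coherent complexes on perfect schemes, for perfectly finitely presented covers, and rests on Mathew's notion of descendability \cite{Mathew}. Our truncation condition should be compared with the $h$-amplitude of \cite[Section 11]{BS}.

On perfectoid spaces, Mann \cite{Mann} and Ansch\"utz--Mann \cite{AM} prove $v$-descent for solid almost modules under a finite-dimensionality hypothesis, and $v$-descent for perfect complexes is proved in \cite[Appendix C]{LNRZ}. Descendability for certain arc-covers of separable finite-dimensional perfectoid Tate rings, and its failure in infinite dimension, appear in \cite[Section 4.4]{ABLRS}. The results above concern integral perfectoid rings and involve neither almost mathematics nor a countability assumption.
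\end{rem}

Section \ref{sec:prelim} fixes notation and sets up a reduction to torsion complexes over perfect rings, following \cite{Ito}. Section \ref{sec:perfect} contains the main arguments, in that setting. The only descent statement about arc-covers that they take as input is the exactness of the \v{C}ech complex. Theorems \ref{thm:A} and \ref{thm:B} are deduced in Section \ref{sec:main}. Theorem \ref{thm:C} is proved in Section \ref{sec:counter}, where part (2) uses a construction of Bruns \cite{Bruns}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexes and towers}

We index homologically. All tensor products are derived, and modules are discrete. We write $M\in\D_{\le b}$ if $\pi_i(M)=0$ for $i>b$, and $M\dq f$ for the cone of multiplication by $f$. A complex $M\in\D(A)$ has \emph{flat dimension $\le d$} if $M\otimes_AN\in\D_{\le d}$ for every module $N$. In that case $M\otimes_A-$ sends $\D_{\le b}$ to $\D_{\le b+d}$. We write $\D_f(A)\subset\D(A)$ for the complexes with $M[1/f]=0$.

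\begin{lem}\label{lem:fd}
If $w_f(A)\le d$, then every $M\in\D_f(A)\cap\D_{\le b}$ has flat dimension $\le b+d$.
\end{lem}

\begin{proof}
By shifts, extensions and filtered colimits, we may assume that $b=0$ and that $M$ is an $A/fA$-module. Let $N$ be an $A$-module. The homotopy groups of $N\dq f$ are $A/fA$-modules in degrees $0$ and $1$, so $(M\otimes_AN)\dq f\in\D_{\le d+1}$. Hence, for $i>d$, multiplication by $f$ on $\pi_i(M\otimes_AN)$ is both injective and zero.
\end{proof}

For a cosimplicial complex $X^\bullet$ we have $\Tot X^\bullet=\lim_n\Tot_nX^\bullet$. The partial totalization $\Tot_n$ commutes with exact functors, and $\Tot_nX^\bullet$ is an iterated extension of retracts of the $X^j[-j]$ with $0\le j\le n$. If all $X^j$ lie in $\D_{\le b}$, then
\begin{equation}\label{eq:tot}
\Tot X^\bullet\in\D_{\le b},\qquad \fib(\Tot X^\bullet\to\Tot_nX^\bullet)\in\D_{\le b-n-1}.
\end{equation}
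So for fixed $b$, totalization of such diagrams commutes with filtered colimits, and with tensoring by a complex of finite flat dimension.

A tower of complexes $\{X_n\}$ \emph{converges} if each tower $\{\pi_jX_n\}_n$ is isomorphic to a constant pro-abelian group. By the Milnor sequence, this holds if and only if the towers $\{\pi_j\fib(\lim_mX_m\to X_n)\}_n$ are pro-zero for all $j$. Thus convergent towers are stable under shifts and cones.

\begin{lem}\label{lem:tower}
If $\{F_n\}$ is a tower of complexes with $\lim_n(F_n^{\oplus\N})=0$, then $\{\pi_jF_n\}_n$ is pro-zero for every $j$.
\end{lem}

\begin{proof}
Put $H_n=\pi_jF_n$. Both $\lim$ and $\lim^1$ of $\{H_n^{\oplus\N}\}$ vanish. By a theorem of Emmanouil \cite{Emm}, the vanishing of $\lim^1H_n^{\oplus\N}$ is equivalent to the Mittag-Leffler condition for $\{H_n\}$. A Mittag-Leffler tower with zero limit is pro-zero.
\end{proof}

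\subsection{Perfect rings and covers}\label{ss:perfect}

Fix a perfect $\F_p$-algebra $\Lambda$ and an element $t\in\Lambda$. In this subsection and in Section \ref{sec:perfect}, a \emph{perfect ring} is a perfect $\Lambda$-algebra, not necessarily complete. A \emph{cover} is a $t$-complete arc-cover $A\to B$ \cite[Section 2.2.1]{CS}. This means that every map from $A$ to a $t$-complete valuation ring $V$ of rank $\le1$ extends to $B$ after an extension of $V$ of the same kind. For $t=0$ these are the arc-covers.

By completing valuation rings, one sees that an arc-cover is a cover, and that $A\to B\times A[1/t]$ is an arc-cover whenever $A\to B$ is a cover. We use the following facts.

\begin{enumerate}
\item[(P1)] For maps $B\leftarrow A\to C$ of perfect $\F_p$-algebras, $B\otimes_AC$ is discrete and perfect \cite[Lemma 3.16]{BS}.
\item[(P2)] If $B^\bullet$ is the \v{C}ech conerve of an arc-cover $A\to B$ of perfect rings, then $A\isoto\Tot B^\bullet$ \cite[Theorem 5.16]{BM}.
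\item[(P3)] Every perfect ring has a cover by a product of $t$-complete perfect valuation rings \cite[Lemma 2.2.3]{CS}. Such a product has weak global dimension $\le1$, since its finitely generated ideals are principal and projective.
\item[(P4)] The $t$-adic completion $\widehat C$ of a perfect ring $C$ is perfect, and $C\to\widehat C$ is a cover. As $C$ is reduced, $\widehat C$ is also the derived completion. Hence $M\isoto M\otimes_C\widehat C$ for $M\in\D_t(C)$.
\end{enumerate}

A \emph{hypercover} $A\to B^\bullet$ is a cosimplicial perfect $A$-algebra whose latching maps are covers. Covers and finite products generate a Grothendieck topology on the opposite of the category of perfect $A$-algebras. When we speak of sheaves, we restrict to rings whose cardinality is at most a sufficiently large infinite cardinal. Truncated sheaves are hypercomplete, and hypercomplete sheaves turn hypercovers into limit diagrams; see \cite[Sections 6.5.2--6.5.3]{HTT} and \cite[Sections A.3.3 and A.5.7]{SAG}.

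\subsection{Perfectoid rings}\label{ss:perfectoid}

Now take $\Lambda=R^\flat$, with $t$ as in the introduction. After multiplying $\varpi$ by a unit, we may assume that $\varpi=t^\sharp$. Tilting identifies $\cC$ with the category of $t$-complete perfect rings, compatibly with covers \cite[Proposition 2.1.9 and Lemma 2.2.2]{CS}. Finite colimits in the latter category are completions of colimits of perfect rings. By (P4), the tilt of a hypercover in $\cC$ is therefore a hypercover in the sense of Section \ref{ss:perfect}.

The kernel of $\theta\colon W(A^\flat)\to A$ is generated by a non-zero divisor $\xi=p+x[t]^p$ with $x\in W(R^\flat)$ independent of $A$; see the proof of \cite[Lemma 2.10]{Ito}. Map $\Gamma:=\Z[\alpha,\beta,\gamma]$ to $W(R^\flat)$ by $\alpha\mapsto p$, $\beta\mapsto[t]$, $\gamma\mapsto x[t]^{p-2}$. Put
\[
\Gamma_1=\Gamma/(\alpha),\qquad\Gamma_2=\Gamma/(\alpha+\gamma\beta^2),\qquad\overline\Gamma=\Gamma/(\alpha,\beta).
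\]
The base changes of these three rings to $W(A^\flat)$ are $A^\flat$, $A$, and
\[
\overline A:=A^\flat\dq t\cong A\dq\varpi .
\]
So for each choice of $\cG$ there is a natural map $\cG(A)\to\overline A$, and $\overline A$ is a perfect $\cG(A)$-complex. For $K\in\Dh(\cG(A))$ put $\overline K:=K\otimes_{\cG(A)}\overline A$. We usually regard it as an object of $\D_t(A^\flat)$.

\begin{lem}\label{lem:red}
Let $A\to B$ be a map in $\cC$ and let $K\in\Dh(\cG(A))$.
\begin{enumerate}
\item The functor $K\mapsto\overline K$ preserves limits, and $\overline{K_B}\cong\overline K\otimes_{A^\flat}B^\flat$.
\item If $\pi_i\overline K=0$, then $\pi_iK=0$. If $K\in\D_{\le b}$, then $\overline K\in\D_{\le b+2}$.
\item A complex $M$ over $\overline A$, viewed over $\cG(A)$, is complete, and $M_B\cong M\otimes_{A^\flat}B^\flat$.
\end{enumerate}
\end{lem}

\begin{proof}
The complex $\overline K$ is either $K\dq[t]$ or $(K\dq p)\dq[t]$. Thus (2) follows from the injections $\pi_i(X)/f\hookrightarrow\pi_i(X\dq f)$ and the derived Nakayama lemma. The base change formulas follow from $\overline A\otimes_{\cG(A)}\cG(B)\cong\overline B\cong\overline A\otimes_{A^\flat}B^\flat$. The remaining assertions hold because $\overline A$ is a perfect complex whose homotopy groups are killed by $p$ and $[t]$.
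\end{proof}

The next lemma is a variant of an observation of Avramov--Iyengar \cite{AI} on hypersurfaces.

\begin{lem}\label{lem:tilt}
For modules $M,N$ over $A/\varpi A=A^\flat/tA^\flat$, we have $M\otimes_AN\cong M\otimes_{A^\flat}N$. In particular, $w_\varpi(A)=w_t(A^\flat)$.
\end{lem}

\begin{proof}
Put $E=\overline\Gamma\otimes_\Gamma\overline\Gamma$ and $E_i=\overline\Gamma\otimes_{\Gamma_i}\overline\Gamma$. The two complexes in question are $(M\otimes_{W(A^\flat)}N)\otimes_EE_i$ for $i=2,1$. So it suffices to show that $E_1\cong E_2$ as $E$-modules.

Let $\mathfrak a=(\alpha,\beta)$. Then $\pi_1E=\mathfrak a/\mathfrak a^2$, and the equations of $\Gamma_1$ and $\Gamma_2$ have the same class $\epsilon$ in this group. The only nonzero homotopy groups of $E_i$ are $\pi_0E_i=\pi_0E$ and $\pi_1E_i=\pi_1E/(\epsilon)$. Hence $E\to E_i$ extends to the cone of $\epsilon\colon E[1]\to E$, and identifies $E_i$ with the $1$-truncation of that cone.
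\end{proof}

\begin{ex}\label{ex:w}
The invariant $w_t$ of a perfect ring $C$ is unchanged by completion, by (P4). It does not increase on passing to a perfect quotient $C'$, since $C'\otimes_CC'=C'$. It increases by at most one on passing to $C[x^{1/p^\infty}]$, which is a filtered colimit of polynomial rings in one variable over $C$. So if $V\in\cC$ is a valuation ring and $A=V\langle x_1^{1/p^\infty},\dots,x_r^{1/p^\infty}\rangle$, then $w_\varpi(A)\le r+1$. With infinitely many variables, Koszul complexes show that $w_\varpi(A)=\infty$.
\end{ex}

\section{Descent for torsion complexes over perfect rings}\label{sec:perfect}

\subsection{Universally truncated complexes}

\begin{defn}
Let $A$ be a perfect ring. A complex $M\in\D(A)$ is \emph{universally $b$-truncated} if $M\otimes_AC\in\D_{\le b}$ for every perfect $A$-algebra $C$. A complex $M\in\D_t(A)$ is \emph{local} if $C\mapsto M\otimes_AC$ is a hypercomplete sheaf of spectra on perfect $A$-algebras.
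\end{defn}

Both notions are stable under base change. By (P1), the first is also stable under restriction of scalars. The following base change lemma drives the proof of Theorem \ref{thm:A}.

\begin{lem}\label{lem:key}
Let $A$ be a perfect ring, $X^\bullet$ a cosimplicial object of $\D(A)$, and $Y\in\D(A)$. Suppose that one of the following holds, for some integers $b$ and $e$.
\begin{enumerate}
\item Every $X^n$ is universally $b$-truncated, and $Y$ is a perfect $A$-algebra.
\item $Y$ is universally $b$-truncated, and every $X^n$ is the restriction of a complex of flat dimension $\le e$ over some perfect $A$-algebra.
\end{enumerate}
Then $(\Tot X^\bullet)\otimes_AY\isoto\Tot(X^\bullet\otimes_AY)$.
\end{lem}

\begin{proof}
For a finite subset $\Sigma\subset A$, let $P_\Sigma$ be the perfection of the polynomial ring over $\F_p$ on $\Sigma$, with its evident map to $A$. It is a filtered colimit of polynomial rings in $|\Sigma|$ variables, so its weak global dimension is at most $|\Sigma|$. The ring $P=\colim_\Sigma P_\Sigma$ surjects onto $A$, so $A\otimes_PA=A$ by (P1). Therefore, for all $X\in\D(A)$,
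\begin{equation}\label{eq:colim}
X\otimes_AY\cong\colim_\Sigma X\otimes_{P_\Sigma}Y .
\end{equation}

Let $U\in\D(A)$ be universally $b$-truncated, and let $Z$ be a complex of flat dimension $\le e$ over a perfect $A$-algebra $C$. By (P1), $C\otimes_{P_\Sigma}A$ is a perfect $A$-algebra. Hence
\[
Z\otimes_{P_\Sigma}U\cong Z\otimes_C\bigl((C\otimes_{P_\Sigma}A)\otimes_AU\bigr)\in\D_{\le b+e}.
\]
In both cases of the lemma, it follows that $X^n$, $Y$ and $X^n\otimes_{P_\Sigma}Y$ lie in $\D_{\le c}$ for an integer $c$ independent of $n$ and $\Sigma$.

In particular, $Y$ has finite flat dimension over $P_\Sigma$. So \eqref{eq:tot} gives
\[
(\Tot X^\bullet)\otimes_{P_\Sigma}Y\isoto\Tot(X^\bullet\otimes_{P_\Sigma}Y).
\]
The colimit over $\Sigma$ commutes with the totalization on the right, because $c$ does not depend on $\Sigma$. We conclude by \eqref{eq:colim}.
\end{proof}

\begin{prop}\label{prop:local}
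Every universally $b$-truncated $M\in\D_t(A)$ is local.
\end{prop}

\begin{proof}
The functor $C\mapsto M\otimes_AC$ preserves finite products and is truncated. So it suffices to check descent along a cover $C\to B$. After base change, we may assume that $C=A$. Since $M[1/t]=0$, replacing $B$ by $B\times A[1/t]$ does not change $M\otimes_AB^\bullet$, where $B^\bullet$ is the \v{C}ech conerve. We may thus assume that $A\to B$ is an arc-cover. Then (P2) and Lemma \ref{lem:key}(2) give
\[
M\cong(\Tot B^\bullet)\otimes_AM\cong\Tot(B^\bullet\otimes_AM).\qedhere
\]
\end{proof}

Let $A\to B^\bullet$ be a hypercover. A \emph{descent datum} is an object $N^\bullet$ of $\lim_\Delta\D_t(B^\bullet)$. We call it \emph{effective} if $M:=\Tot N^\bullet$ lies in $\D_t(A)$ and $M\otimes_AB^0\isoto N^0$. In that case $M\otimes_AB^n\isoto N^n$ for all $n$. For $Y\in\D(B^0)$ there is a natural map
\[
\rho_Y\colon\Tot(N^\bullet\otimes_AY)\to N^0\otimes_AY\to N^0\otimes_{B^0}Y .
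\]

\begin{lem}\label{lem:glue}
Suppose that $B^\bullet$ is a \v{C}ech conerve or that $N^0$ is local. Then $\rho_C$ is an isomorphism for every perfect $B^0$-algebra $C$.
\end{lem}

\begin{proof}
Let $\mu\colon B^0\otimes_AC\to C$ be the multiplication. In the first case, $\mu$ splits the \v{C}ech conerve $C\to B^\bullet\otimes_AC$. So $N^\bullet\otimes_AC$ is the base change of a complex $L\in\D(C)$. This $L$ is both the totalization of $N^\bullet\otimes_AC$ and the base change of $N^0\otimes_AC$ along $\mu$, as required.

In the second case, every $N^n$ is local, being a base change of $N^0$. Let $\mathcal X$ be the $\infty$-topos of hypercomplete sheaves on perfect $A$-algebras, and let $U_n\in\mathcal X$ correspond to $B^n$. The functors $C\mapsto N^n\otimes_{B^n}C$ form a compatible system of sheaves of spectra on the slices $\mathcal X_{/U_n}$. The colimit of $U_\bullet$ is the final object \cite[Theorem 6.5.3.12]{HTT}. By descent in an $\infty$-topos \cite[Theorem 6.1.3.9]{HTT}, the system is the restriction of a sheaf of spectra $\mathcal N$ on $\mathcal X$. For every perfect $A$-algebra $C$, we get
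\[
\mathcal N(C)\cong\Tot\mathcal N(B^\bullet\otimes_AC)\cong\Tot(N^\bullet\otimes_AC).
\]
If $C$ is a $B^0$-algebra, then also $\mathcal N(C)\cong N^0\otimes_{B^0}C$. Under these identifications, $\rho_C$ is the map induced by $C\to B^0\otimes_AC\overset{\mu}{\to}C$, which is the identity.
\end{proof}

\begin{thm}\label{thm:trunc}
Let $A\to B^\bullet$ be a hypercover, and let $N^\bullet$ be a descent datum such that $N^0$ is universally $b$-truncated. Then $N^\bullet$ is effective, and $\Tot N^\bullet$ is universally $b$-truncated.
\end{thm}

\begin{proof}
Every $N^n$ is universally $b$-truncated over $A$. Put $M=\Tot N^\bullet$. For every perfect $A$-algebra $C$, Lemma \ref{lem:key}(1) gives
\[
M\otimes_AC\cong\Tot(N^\bullet\otimes_AC)\in\D_{\le b}.
\]
Taking $C=A[1/t]$ shows that $M\in\D_t(A)$. Taking $C=B^0$ shows that $M\otimes_AB^0\isoto N^0$, by Proposition \ref{prop:local} and Lemma \ref{lem:glue}.
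\end{proof}

\begin{lem}\label{lem:tensor}
If $M,M'\in\D(A)$ are universally $b$-truncated, then $M\otimes_AM'$ is universally $(2b+1)$-truncated.
\end{lem}

\begin{proof}
We use the results above with $t=0$. The hypothesis is stable under base change, so it suffices to show that $M\otimes_AM'\in\D_{\le2b+1}$. Choose an arc-cover $A\to B$ as in (P3), with \v{C}ech conerve $B^\bullet$. The complex $M\otimes_AB$ has flat dimension $\le b+1$ over $B$. So $X^n:=M\otimes_AB^n$ has flat dimension $\le b+1$ over $B^n$. By Proposition \ref{prop:local} and Lemma \ref{lem:key}(2),
\[
M\otimes_AM'\cong\Tot\bigl(X^\bullet\otimes_{B^\bullet}(B^\bullet\otimes_AM')\bigr)\in\D_{\le2b+1}.\qedhere
\]
\end{proof}

\subsection{Unbounded complexes}

\begin{lem}\label{lem:pure}
Suppose that $w_t(A)\le d$, where $d\ge0$, and let $X\in\D_t(A)$.
\begin{enumerate}
\item The complex $X$ is local.
\item Let $B^\bullet$ be the \v{C}ech conerve of a cover of $A$, and put $Q=\Tot_dB^\bullet$. Then $\pi_jX\to\pi_j(X\otimes_AQ)$ is injective for all $j$.
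\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:fd}, $\tau_{\le k}X$ is universally $(k+d)$-truncated, hence local. The fiber of $X\otimes_AC\to(\tau_{\le k}X)\otimes_AC$ is $(k+1)$-connective. So $C\mapsto X\otimes_AC$ is a limit of hypercomplete sheaves, which proves (1).

For (2), we may replace $X$ by $\tau_{\le j}X$. Then $X\cong\Tot(X\otimes_AB^\bullet)$, with all terms in $\D_{\le j+d}$. By \eqref{eq:tot}, the fiber of $X\to X\otimes_AQ$ lies in $\D_{\le j-1}$.
\end{proof}

\begin{thm}\label{thm:eff}
Suppose that $w_t(A)<\infty$. Let $A\to B^\bullet$ be a hypercover which is a \v{C}ech conerve or satisfies $w_t(B^0)<\infty$. Then every descent datum $N^\bullet$ is effective.
\end{thm}

\begin{proof}
Choose $d\ge0$ with $w_t(A)\le d$. By Lemmas \ref{lem:glue} and \ref{lem:pure}(1), $\rho_C$ is an isomorphism for every perfect $B^0$-algebra $C$. Put $X_n=\Tot_nN^\bullet\in\D_t(A)$.

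\emph{Step 1: the tower $\{X_n\otimes_AC\}$ converges for every such $C$.} The perfect ring $C[x^{1/p^\infty}]$ is isomorphic to $C^{\oplus\N}$ as a $C$-module. So $\rho_C$ and $\rho_{C^{\oplus\N}}$ are both isomorphisms. By the naturality of $\rho$,
\[
\bigl(\lim_n(X_n\otimes_AC)\bigr)^{\oplus\N}\isoto\lim_n\bigl((X_n\otimes_AC)^{\oplus\N}\bigr).
\]
Now apply Lemma \ref{lem:tower} to the fibers of the maps $\lim_m(X_m\otimes_AC)\to X_n\otimes_AC$.

\emph{Step 2: the tower $\{X_n\}$ converges.} Let $Q$ be as in Lemma \ref{lem:pure}(2) for the cover $A\to B^0$, and let $Q'$ be the cone of $A\to Q$. By (P1), both $Q$ and $Q\otimes_AQ$ are finite limits of perfect $B^0$-algebras. By Step 1, the towers $\{X_n\otimes_AQ\}$ and $\{X_n\otimes_AQ'\otimes_AQ\}$ converge. Lemma \ref{lem:pure}(2), applied to $X_n$ and to $X_n\otimes_AQ'$, gives an exact sequence of towers
\[
0\to\pi_jX_n\to\pi_j(X_n\otimes_AQ)\to\pi_j(X_n\otimes_AQ'\otimes_AQ).
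\]
The kernel of a map between constant pro-abelian groups is constant, so $\{X_n\}$ converges.

\emph{Step 3: effectivity.} Put $M=\Tot N^\bullet$ and $F_n=\fib(M\to X_n)$. By Step 2, the towers $\{\pi_jF_n\}_n$ are pro-zero. Hence $\pi_jM$ injects into $\pi_jX_n$ for large $n$, and so $M$ and $F_n$ lie in $\D_t(A)$.

By Lemma \ref{lem:fd} and the Tor spectral sequence, $\pi_j(F_n\otimes_AB^0)$ has a finite filtration, functorial in $n$, whose graded pieces are subquotients of $\Tor_i^A(\pi_{j-i}F_n,B^0)$ for $0\le i\le d$. So these groups also form a pro-zero tower. Therefore
\[
M\otimes_AB^0\isoto\lim_n(X_n\otimes_AB^0)=\Tot(N^\bullet\otimes_AB^0)\isoto N^0 .\qedhere
\]
\end{proof}

We now prove the converse.

\begin{thm}\label{thm:conv}
Let $A\to B^\bullet$ be a hypercover with $w_t(B^0)<\infty$. Suppose that $X\dq t\isoto\Tot((X\dq t)\otimes_AB^\bullet)$ for every $X\in\D(A)$. Then $w_t(A)<\infty$.
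\end{thm}

\begin{proof}
Call a map in $\D(A)$ \emph{pure} if its tensor product with every $Y\in\D(A)$ is injective on homotopy groups. Put $Q_n=\Tot_nB^\bullet$ and $F_n=\fib(A\to Q_n)$.

\emph{Step 1: there is an $n$ such that $M\to M\otimes_AQ_n$ is pure for every $A/tA$-module $M$.} Let $X\in\D(A)$. The hypothesis for $X^{\oplus\N}$ and Lemma \ref{lem:tower} show that
\[
\pi_0((X\dq t)\otimes_AF_n)\to\pi_0(X\dq t)
\]
vanishes for large $n$. Some $n$ works for all $X$: otherwise, the direct sum of one counterexample for each $n$ would contradict the previous sentence. For this $n$, shifting shows that $X\dq t\to(X\dq t)\otimes_AQ_n$ is injective on all homotopy groups. If $M$ is an $A/tA$-module, then $M\otimes_AY$ is a retract of $(M\otimes_AY)\dq t$, and the claim follows.

\emph{Step 2: if $M$ is a module and $M\to X$ is pure, then so is $M\to\tau_{\le0}X$.} Write $X^*=\RHom_\Z(X,\mathbb Q/\Z)$. The dual of $\pi_0(X\otimes_AY)$ is $\Hom_{\D(A)}(Y,X^*)$. So $M\to X$ is pure if and only if $X^*\to M^*$ has a section. As $M^*$ is discrete, any section factors through $\tau_{\ge0}(X^*)=(\tau_{\le0}X)^*$.

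\emph{Step 3: the bound.} Fix $n$ as in Step 1. For an $A/tA$-module $M$, put
\[
E(M):=\Tot_n\bigl(\tau_{\le n}(M\otimes_AB^\bullet)\bigr).
\]
The fiber of $M\otimes_AQ_n\to E(M)$ is $1$-connective, so these two complexes have the same $0$-truncation. By Steps 1 and 2, $M\to\tau_{\le0}E(M)$ is pure, and hence so is $M\to E(M)$. For $A/tA$-modules $M$ and $N$, we obtain injections
\[
\Tor_i^A(M,N)\hookrightarrow\pi_i(E(M)\otimes_AN)\hookrightarrow\pi_i(E(M)\otimes_AE(N)).
\]

Regard each $B^j$ as a $B^0$-algebra through one of the structure maps. Then $E(M)$ is an iterated extension, in $\D(A)$, of retracts of objects of $\D_t(B^0)\cap\D_{\le n}$. The same holds for $E(N)$. Choose $e\ge0$ with $w_t(B^0)\le e$. Any two such objects $Y,Y'$ have flat dimension $\le n+e$ over $B^0$, by Lemma \ref{lem:fd}. Since $B^0\otimes_AB^0$ is discrete by (P1),
\[
Y\otimes_AY'\cong Y\otimes_{B^0}(B^0\otimes_AB^0)\otimes_{B^0}Y'\in\D_{\le2n+2e}.
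\]
Thus $w_t(A)\le2n+2e$.
\end{proof}

\section{Proofs of the descent theorems}\label{sec:main}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

Let $A\to B^\bullet$ be a hypercover in $\cC$. The functor $\Phi$ has the right adjoint $K^\bullet\mapsto\Tot K^\bullet$. By Lemma \ref{lem:red}, the reduction $K\mapsto\overline K$ is conservative and commutes with both functors. This gives two criteria.
\begin{enumerate}
\item[(i)] The unit is an isomorphism at $K$ if $\overline K$ is local.
\item[(ii)] The counit is an isomorphism at $K^\bullet$ if the descent datum $\overline{K^\bullet}$ is effective.
\end{enumerate}
Moreover, by Lemma \ref{lem:red} and (P4), $K$ is universally truncated if and only if $\overline K$ is universally $b$-truncated over $A^\flat$ for some $b$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The functors clearly preserve finite products. By (i) and Proposition \ref{prop:local}, $\Phi$ is fully faithful on $\Du(\cG(A))$.

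Let $K^\bullet$ be an object of $\lim_\Delta\Dh(\cG(B^\bullet))$ such that $K^0$ is universally $b$-truncated. Then so is every $K^n$. By (ii) and Theorem \ref{thm:trunc}, $K:=\Tot K^\bullet$ is universally truncated and $\Phi(K)\cong K^\bullet$.

It remains to recover the bound $b$. Let $A\to C$ be a map in $\cC$, and let $C\to C^\bullet$ be the base change of the hypercover. By (i), $K_C\cong\Tot K_{C^\bullet}$. Each $K_{C^n}$ is a base change of $K^n$, so it lies in $\D_{\le b}$. Hence $K_C\in\D_{\le b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We use Lemma \ref{lem:tilt} throughout. Assume (a). By (i) and Lemma \ref{lem:pure}(1), $\Phi$ is fully faithful for every hypercover. By (ii) and Theorem \ref{thm:eff}, it is an equivalence in the situations of (b) and (c). For (b), we also use that completed and uncompleted \v{C}ech conerves have the same descent data, by (P4).

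Each of (b) and (c) implies (d), by (P3).

Assume (d). For $X\in\D(A^\flat)$, the unit is an isomorphism at the $\overline A$-complex $X\dq t$. By Lemma \ref{lem:red}(3), this is the hypothesis of Theorem \ref{thm:conv}, which gives (a).
\end{proof}

\subsection{Perfect and almost perfect complexes}

Almost perfect complexes over $\cG(A)$ are complete, so their base changes need no completion.

\begin{prop}\label{prop:finite}
Let $A\to B$ be a $\varpi$-complete arc-cover in $\cC$, and let $K\in\Dh(\cG(A))$.
\begin{enumerate}
\item If $K$ is universally truncated and $K_B$ is perfect, then $K$ is perfect.
\item If $w_\varpi(A)<\infty$ and $K_B$ is almost perfect, then $K$ is almost perfect.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that $M:=\overline K$ is almost perfect over $A^\flat$.

In case (1), take $t=0$ in Proposition \ref{prop:local} and Theorem \ref{thm:trunc}. Together with Lemma \ref{lem:tensor}, they show that universally truncated complexes over perfect rings form an arc-sheaf of symmetric monoidal $\infty$-categories. The complex $M$ becomes dualizable over the arc-cover $B^\flat\times A^\flat[1/t]$. So it is dualizable \cite[Proposition 4.6.1.11]{HA}, that is, perfect.

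In case (2), let $C^\bullet$ be the \v{C}ech conerve of $A^\flat\to B^\flat$, and choose $d\ge0$ with $w_t(A^\flat)\le d$. By Lemma \ref{lem:pure}(2), $\pi_jM=0$ for $j\ll0$. For $Y\in\D(A^\flat)\cap\D_{\le0}$, put $Y'=\fib(Y\to Y[1/t])$. By Lemma \ref{lem:pure}(1),
\[
\RHom_{A^\flat}(M,Y)\cong\RHom_{A^\flat}(M,Y')\cong\Tot\RHom_{C^\bullet}(M\otimes_{A^\flat}C^\bullet,\,Y'\otimes_{A^\flat}C^\bullet).
\]
Here $Y'\otimes_{A^\flat}C^n\in\D_{\le d}$ by Lemma \ref{lem:fd}, and the complexes $M\otimes_{A^\flat}C^n$ are almost perfect with a uniform connectivity bound. So the right side commutes with filtered colimits in $Y$, and $M$ is almost perfect \cite[Definition 7.2.4.10]{HA}.

In both cases, $\overline K$ is then almost perfect over $\overline A$ \cite[Lemma 3.4]{Ito}. By Lemma \ref{lem:red}(2), $K$ is $n$-connective for some $n$. By the derived Nakayama lemma, there is a map $\cG(A)^{\oplus r}[n]\to K$ which is surjective on $\pi_n$. Its cone is complete and $(n+1)$-connective, and has almost perfect reduction. Iterating, we see that $K$ is almost perfect.

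Finally, every maximal ideal $\m$ of $\cG(A)$ contains $p$ and $[t]$. It therefore lies under a prime of $\cG(B)$, because $\Spec B/\varpi B\to\Spec A/\varpi A$ is surjective. In case (1), the fiber of $K$ at $\m$ is thus bounded, and $K$ is perfect by \cite[Tag 068W]{SP}.
\end{proof}

Combining this with Theorems \ref{thm:A} and \ref{thm:B} gives the following.

\begin{cor}\label{cor:Ito}
Theorem \ref{thm:Ito} holds. If $w_\varpi(A)<\infty$, then
\[
\APerf(\cG(A))\isoto\lim_\Delta\APerf(\cG(B^\bullet))
\]
for the hypercovers in Theorem \ref{thm:B}\,{\rm(b)} and {\rm(c)}.\qed
\end{cor}

\section{Counterexamples}\label{sec:counter}

\subsection{A module killed by a cover}

Let $S$ be the perfection of $\F_p[u_1,v_1,u_2,v_2,\dots]$, and let $S'$ be the perfection of
\[
S[y_1,z_1,y_2,z_2,\dots]/(u_iv_i-y_iu_i^2-z_iv_i^2\mid i\ge1).
\]
In a valuation ring, $uv$ is a multiple of $u^2$ or of $v^2$. So $S\to S'$ is a $v$-cover, and in particular an arc-cover. Put
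\[
L_m=S/(u_1^2,v_1^2,\dots,u_m^2,v_m^2),\qquad L=\colim_mL_m,
\]
where $L_{m-1}\to L_m$ is multiplication by $u_mv_m$. Since $u_1v_1\cdots u_mv_m\neq0$ in $L_m$, we have $L\neq0$.

The map $L_{m-1}\to L_m$ is the tensor product of $L_{m-1}$ with $u_mv_m\colon S\to S/(u_m^2,v_m^2)$. The latter becomes null after base change to $S'$. Hence $L\otimes_SS'=0$.

Let $S'^\bullet$ be the \v{C}ech conerve of $S\to S'$. Say that $X\in\D(S)$ \emph{descends} if $X\isoto\Tot(X\otimes_SS'^\bullet)$. Such complexes are stable under cones and retracts. Since $L\otimes_SS'=0$,
\begin{equation}\label{eq:L}
\RHom_S(L,X)=0\quad\text{whenever $X$ descends.}
\end{equation}

For $C\in\cC$ and a perfect $\F_p$-algebra $T$, let $C_T\in\cC$ be the ring whose tilt is the $t$-adic completion of $C^\flat\otimes_{\F_p}T$. The functor $T\mapsto C_T$ preserves pushouts and takes arc-covers to $\varpi$-complete arc-covers. If $T$ is an $S$-algebra, we obtain a cover
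\begin{equation}\label{eq:cover}
C_T\to C_{T\otimes_SS'}.
\end{equation}
By (P4), the base change of $X\in\D_t(C_T^\flat)$ to the tilt of its \v{C}ech conerve is $X\otimes_SS'^\bullet$.

\begin{proof}[Proof of Theorem \ref{thm:C}\,{\rm(1)}]
The functor $\Du$ has the stated stability property, as one sees after reduction. It satisfies descent by Theorem \ref{thm:A}. Let $\mathcal F$ be another subfunctor with these properties. Mapping out of the shifts of the unit shows that each object of $\mathcal F$ is the totalization of its base changes along any cover.

Suppose that some $K\in\mathcal F(A)$ is not universally truncated. Taking a countable product of $A$-algebras, we find $A\to C$ in $\cC$ such that $X:=\overline K\otimes_{A^\flat}C^\flat$ has nonzero homotopy groups in arbitrarily high degrees. Choose $j_m\ge2m$ with $\pi_{j_m}X\neq0$. Let $Q_m$ be the Koszul complex over $\cG(C_S)$ on $[u_1]^2,[v_1]^2,\dots,[u_m]^2,[v_m]^2$. Then $Q=\bigoplus_mQ_m[-j_m]$ has flat dimension $\le0$. So the completion of $K_{C_S}\otimes_{\cG(C_S)}Q$ lies in $\mathcal F(C_S)$. Applying descent along \eqref{eq:cover} with $T=S$, we see that its reduction
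\[
\bigoplus_mX[-j_m]\otimes_{\F_p}L_m\in\D(S)
\]
descends. This complex has $\bigoplus_mL_m$ as a retract, and $L$ is the cone of an endomorphism of $\bigoplus_mL_m$. So $L$ descends, which contradicts \eqref{eq:L}.
\end{proof}

\begin{ex}\label{ex:hyper}
For every nonzero $A\in\cC$, there is a hypercover of $A$ for which $\Phi$ is not essentially surjective.

Let $X_\bullet=\Spec T^\bullet$ be the $1$-coskeletal simplicial $\F_p$-scheme with
\[
X_0=\Spec S,\qquad X_1=X_0\sqcup\Spec(S'\otimes_{\F_p}S'),
\]
where the first component consists of the degenerate edges. It is a $v$-hypercover of $\Spec\F_p$. The scheme $X_n$ decomposes according to which edges are degenerate. If all are, we get a copy of $X_0$. On any other piece, each vertex is an endpoint of a nondegenerate edge or is joined to one by a degenerate edge. So each vertex map from that piece factors through $\Spec S'$.

It follows that $L\otimes_ST^n\cong L$ for each vertex map $S\to T^n$. Thus the constant cosimplicial complex $L\otimes_{\F_p}\overline A$, on which $T^\bullet$ acts through the degeneracy $T^\bullet\to S$, defines a nonzero object of $\lim_\Delta\Dh(\cG(A_{T^\bullet}))$. If this object were $\Phi(K)$, we would have $K_{A_{S'}}=0$. Then $\overline K\otimes_{\F_p}S'=0$ and $K=0$, a contradiction.
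\end{ex}

\subsection{Pseudo-coherent complexes}

We shall map $L$ nontrivially to a pseudo-coherent module. For this we need to embed modules of finite length in modules whose Betti numbers are bounded independently of the dimension. The next lemma is a form of the construction of Bruns \cite{Bruns}.

\begin{lem}\label{lem:Bruns}
Let $O_0$ be a regular local ring of dimension $n\ge3$, and let $N$ be an $O_0$-module of finite length. There exist a flat local map $O_0\to O$ to a regular local ring and a finitely generated $O$-module $P$ containing $N\otimes_{O_0}O$, such that $P$ has a free resolution $F_\bullet$ with $\rank F_k\le2k+1$ for $k\le n-3$.
\end{lem}

\begin{proof}
A finitely generated module $E$ over a regular local ring $(O,\m)$ satisfies $(S_k)$ if $\operatorname{depth}E_\q\ge\min(k,\operatorname{ht}\q)$ for all primes $\q$. This holds if and only if $E$ is a $k$-th syzygy \cite[Theorem 3.8]{EG}.

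We start with $O=O_0$, and repeatedly replace $O$ by a ring of the form
\[
O'=O[a_1,\dots,a_r]_{\m O[a_1,\dots,a_r]},
\]
extending scalars in all modules constructed so far. The ring $O'$ is regular local of dimension $n$, flat over $O$, and has maximal ideal $\m O'$. So the replacement preserves ranks, syzygies and local cohomology.

Let $E_{n-1}$ be an $(n-1)$-st syzygy of $N$. By descending induction on $k$, for $0\le k\le n-2$, we construct exact sequences
\[
0\to E_{k+1}\to F_k\to E_k\to0
\]
in which $F_k$ is free and $E_k$ satisfies $(S_k)$ and has rank $\le k$. As $E_{k+1}$ is a $(k+1)$-st syzygy, there is an exact sequence $0\to E_{k+1}\to F\to E\to0$ in which $F$ is free and $E$ satisfies $(S_k)$. It suffices to show how to lower the rank of $E$ by one when $\rank E>k$.

Let $e_1,\dots,e_r$ be a basis of $F$. Pass to $O'$ and put $e=\sum a_ie_i$. Suppose that $e$ vanishes in $E\otimes\kappa(\q)$ for a prime $\q$ of $O'$ lying over $\mathfrak p\subset O$. (Here the tensor product is the ordinary one.) Then $\q$ induces a prime of $\kappa(\mathfrak p)[a_1,\dots,a_r]$ containing at least $\rank E$ independent linear forms. Hence $\operatorname{ht}\q>k$.

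So if $\operatorname{ht}\q\le k$, the image of $e$ is part of a basis of the free module $E_\q$. In particular $O'e$ injects into $E$, and $E/O'e$ is free at these primes. At primes of height $>k$, the depth lemma shows that $E/O'e$ has depth $\ge k$. Thus $E/O'e$ satisfies $(S_k)$. The module $F/O'e$ is free because $a_1$ is a unit, and
\[
0\to E_{k+1}\to F/O'e\to E/O'e\to0
\]
is exact. This completes the construction.

Put $P=E_0$, and continue $F_\bullet$ by a free resolution of $E_{n-1}$. For $k\le n-3$ we have $\rank F_k=\rank E_k+\rank E_{k+1}\le2k+1$. Since $H^i_\m(O)=0$ for $i<n$, dimension shifting along the two resolutions gives
\[
H^0_\m(P)\cong H^{n-1}_\m(E_{n-1})\cong N\otimes_{O_0}O.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:pc}
There exist a perfect $S$-algebra $T$ and a pseudo-coherent $T$-module $P\cong T/(f_1,f_2,f_3)$ which receives a nonzero $S$-linear map from $L$. In particular, $P$ does not descend.
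\end{prop}

\begin{proof}
For $m\ge2$, apply Lemma \ref{lem:Bruns} to the local ring $O_0$ of $\F_p[u_1,v_1,\dots,u_m,v_m]$ at the origin and to $N=O_0/(u_1^2,v_1^2,\dots,u_m^2,v_m^2)$. Let $T_m$ be the perfection of the resulting ring $O$. It is faithfully flat over $O$ by Kunz's theorem \cite{Kunz}. Make it an $S$-algebra by sending $u_i$ and $v_i$ to $0$ for $i>m$.

By base change, we obtain a $T_m$-module $P_m$ with a free resolution $F_{m,\bullet}$ such that $\rank F_{m,k}\le2k+1$ for $k\le2m-3$. The image $e_m\in P_m$ of $1\in N$ is killed by all $u_i^2$ and $v_i^2$, and $u_1v_1\cdots u_mv_me_m\neq0$. Put
\[
T=\prod_mT_m\Big/\bigoplus_mT_m,\qquad P=\prod_mP_m\Big/\bigoplus_mP_m,\qquad F_k=\prod_mF_{m,k}\Big/\bigoplus_mF_{m,k}.
\]
Then $T$ is perfect and $F_\bullet$ is a resolution of $P$. For fixed $k$, the rank bound holds for all large $m$, so $F_k$ is a direct summand of $T^{\oplus(2k+1)}$. Thus $P$ is pseudo-coherent, and it has a presentation with one generator and three relations.

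For $j\ge0$, let $s_j\in P$ be the class of the sequence $(u_{j+1}v_{j+1}\cdots u_mv_me_m)_{m>j}$. Then $s_j$ is killed by $u_i^2$ and $v_i^2$ for $i\le j$. Moreover $s_{j-1}=u_jv_js_j$ and $s_0\neq0$. These elements define a nonzero map $L\to P$. The last assertion follows from \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}\,{\rm(2)}]
Take $T$ and $P$ as in Proposition \ref{prop:pc}. Let $A\to B$ be the cover \eqref{eq:cover} with $C=R$, and put $K=P\otimes_T\overline A$. This complex is almost perfect over $\overline A$, hence over $\cG(A)$ \cite[Lemma 3.4]{Ito}.

As a complex over $S$, it is isomorphic to $P\otimes_{\F_p}\overline R$. Since $\overline R\neq0$, it has $P$ as a retract, so it does not descend. By Lemma \ref{lem:red}(3), the map $K\to\Tot K_{B^\bullet}$ is not an isomorphism. But this is the map that the base change functor induces on mapping spectra from $\cG(A)$ to $K$. Hence that functor is not fully faithful.
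\end{proof}

\end{document}
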